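\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode,colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uh}{\mathbin{\upharpoonright}}

\begin{document}

\title{Only Computable Sets are Low for Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An oracle is low for depth if the sets that are Bennett deep relative to it are exactly the deep sets. Bienvenu, Delle Rose, and Merkle left open whether a noncomputable $K$-trivial oracle can have this property. We show that an oracle is low for depth if and only if it is computable. We also show that an oracle keeps every shallow set shallow if and only if it is $K$-trivial.
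\end{abstract}

\maketitle

\section{Introduction}
Bennett \cite{Deep} called a set \emph{deep} when the short descriptions of its initial segments cannot be decoded within any computable time bound. The halting set is deep, while computable sets and Martin-L\"of random sets are not. An oracle can affect depth in two opposite ways. It may speed up the decoding of short descriptions, and so destroy depth. It may also provide new descriptions that are shorter but slow, and so create depth. In this paper, we determine which oracles create no depth, and which oracles neither create nor destroy it.

Fix a universal prefix-free oracle machine $\U$, whose coding constants do not depend on the oracle. A halting computation on input $\pi$ is assumed to take at least $|\pi|$ steps. Finite objects are identified with their codes, and our pairing function satisfies $\langle x,y\rangle\geq y$. We refer to \cite{downey,Nies} for background.

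\begin{defn}
For a set $A$, a string $x$, and a function $t\colon\N\to\N$, let
\begin{align*}
K^A(x)&:=\min\{|\pi|:\U^A(\pi)=x\},\\
K^{A,t}(x)&:=\min\{|\pi|:\U^A(\pi)=x\text{ within }t(|x|)\text{ steps}\},
\end{align*}
where $\min\emptyset=\infty$. We put $\m^A(x):=2^{-K^A(x)}$. The superscript $A$ is omitted when $A=\emptyset$.
\end{defn}

\begin{defn}
A set $X$ is \emph{$A$-deep} if
\[
\lim_{n\to\infty}\bigl(K^{A,t}(X\uh n)-K^A(X\uh n)\bigr)=\infty
\]
for every computable $t$. It is \emph{fully $A$-deep} if this holds for every $A$-computable $t$. It is \emph{deep} if it is $\emptyset$-deep, and \emph{shallow} otherwise.
\end{defn}

The notion of $A$-depth is due to Bienvenu, Delle Rose, and Merkle \cite{BDM}. Full $A$-depth is the literal relativization of Bennett's definition, and it implies $A$-depth. Our results apply to both.

\begin{defn}
A set $A$ is \emph{low for depth} if the $A$-deep sets are exactly the deep sets.
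\end{defn}

Recall that $A$ is \emph{$K$-trivial} if $K(A\uh n)\leq K(n)+O(1)$. There are noncomputable $K$-trivial sets. We use the following theorems of Nies \cite{Lowness}: a set $A$ is $K$-trivial if and only if $\m^A=O(\m)$, and every set computable from a $K$-trivial set is $K$-trivial. Here is our main result.

\begin{thm}\label{main}
Let $A$ be a set.
\begin{enumerate}
\item Every $A$-deep set is deep if and only if $A$ is $K$-trivial.
\item $A$ is low for depth if and only if $A$ is computable.
\end{enumerate}
Both statements remain true with full $A$-depth in place of $A$-depth.
\end{thm}

In \cite{BDM}, oracles are divided into four cases: the deep sets and the $A$-deep sets may form incomparable classes, the former class may be strictly smaller, the latter may be strictly smaller, or the two may coincide. It is shown there that $\emptyset'$ falls under the first case, that Martin-L\"of random oracles fall under the second, and that every $K$-trivial oracle falls under the third or the fourth. Which of these last two cases can occur for a noncomputable $K$-trivial oracle was left as an open problem. Theorem \ref{main} solves this problem, and it identifies both cases among all oracles. The third case consists exactly of the noncomputable $K$-trivial sets, and the fourth of the computable sets. We do not determine the boundary between the first two cases.

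For comparison, Nies \cite{Lowness} proved that the sets that are low for Martin-L\"of randomness are the $K$-trivial sets, and that only computable sets are low for computable randomness. The weakness of deep sets themselves has also been studied. Moser and Stephan \cite{MS} showed that $K$-trivial sets are shallow. On the other hand, Downey, McInerney, and Ng \cite{LowDeep} built a superlow c.e.\ deep set, and Li \cite{Li} built a deep $1$-generic set by a $\emptyset''$-priority argument.

Theorem \ref{main} will follow from two existence theorems, each of which also implies the theorem of Li or its relativization to $A$. A set $X$ is \emph{$1$-generic relative to $A$} if, for each $A$-c.e.\ set $W$ of strings, some initial segment of $X$ either belongs to $W$ or has no extension in $W$.

\begin{thm}\label{create}
If $A$ is not $K$-trivial, then there is a shallow set that is fully $A$-deep and $1$-generic relative to $A$.
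\end{thm}

\begin{thm}\label{destroy}
If $A$ is $K$-trivial and not computable, then there is a deep $1$-generic set that is not $A$-deep.
\end{thm}

Both sets are produced by the finite extension construction of Section \ref{sec:construction}. As in H\"olzl, Kr\"aling, and Merkle \cite{TimeBound} and in \cite{LowDeep,Li}, we maintain depth by writing, on long intervals, strings that are simple but hard to produce quickly. The difficulty is to reach a string that is shallow for one oracle along a path on which \emph{every} string is deep for the other. For Theorem \ref{create}, we show that if this cannot be done, then $A$ is computable from a $K$-trivial set. Here we extract short lists of candidates from independent events, an idea familiar from Terwijn and Zambella \cite{TZ}. For Theorem \ref{destroy}, we show that if it cannot be done, then $A$ lies on a computable tree with finitely many paths.

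Both proofs use Solovay's device of coding a program together with its running time into a number. It yields a computable \emph{Solovay function}, that is, a computable $h\colon\N\to\N$ such that $K(n)\leq h(n)+O(1)$ for all $n$ and $h(n)\leq K(n)+O(1)$ for infinitely many $n$; see \cite{Solovay}.

Before turning to the construction, we restate depth in terms of summable functions, following \cite{BDM,BP}.

\begin{defn}
A \emph{weight} is a function $q$ from strings to nonnegative rationals such that $\|q\|:=\sum_xq(x)$ is finite. For a set $L$ of strings, we write $q(L):=\sum_{x\in L}q(x)$, and $\one_L$ for the characteristic function of $L$.
\end{defn}

We use the \emph{coding theorem} in the following form: if $u\geq0$ is $A$-computably approximable from below and $\sum_xu(x)<\infty$, then $u=O(\m^A)$. The next lemma is essentially in \cite{BDM}.

\begin{lem}\label{weights}
Let $A$ and $X$ be sets.
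\begin{enumerate}
\item Suppose that for each $A$-computable weight $q$, we have $q(X\uh n)\leq\m^A(X\uh n)$ for almost all $n$. Then $X$ is fully $A$-deep.
\item Suppose that a Turing functional computes a weight $p^Y$ from every oracle $Y$, and that $\sup_Y\|p^Y\|<\infty$. If there is $c$ such that $\m^A(X\uh n)\leq c\,p^A(X\uh n)$ for infinitely many $n$, then $X$ is not $A$-deep.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the hypothesis to $q=2^{c-K^{A,t}}$ for each $c\in\N$ and each $A$-computable $t$.

For (2), the Kraft--Chaitin theorem is uniform in the oracle, so there is $d$ with $K^Y(x)\leq-\log p^Y(x)+d$ for all $Y$ and $x$. Given $x$, compute $p^Y(x)$ and, if it is positive, search for a $\U^Y$-program for $x$ of length at most $-\log p^Y(x)+d$. This procedure halts on every oracle. By compactness, the running time of the program found has a computable bound $t(|x|)$ that does not depend on $Y$. Hence $K^{A,t}\leq-\log p^A+d$, and $K^{A,t}(X\uh n)\leq K^A(X\uh n)+\log c+d$ infinitely often.
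\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorems \ref{create} and \ref{destroy}]
Suppose that $A$ is $K$-trivial and that $t$ witnesses the shallowness of $X$. Since $\m^A=O(\m)$, Lemma \ref{weights}(2) with $p^Y=2^{-K^t}$ shows that $X$ is not $A$-deep; this is the observation of \cite{BDM}. Theorem \ref{create} gives the converse, so (1) holds. A computable oracle is clearly low for depth, and every other oracle is covered by one of the two theorems. So (2) holds. Since full $A$-depth implies $A$-depth, the same arguments apply to full $A$-depth.
\end{proof}

\section{The Construction of Deep Sets}\label{sec:construction}
We first partition $\N$ into intervals. Let $\kappa_j=3^j$. A \emph{key} for $j$ is a string of length $2\kappa_j$. A \emph{record} for $j$ is a tuple
\[
\gamma=(C_0,\ldots,C_j,\alpha),
\]
where each $C_k$ is a set of at most $2^{\kappa_k}$ keys for $k$, and $\alpha$ is a string of length $j+1$. Let $\Gamma_j$ be the finite set of records for $j$. Note that $|\Gamma_j|\geq2^{j+1}$ and that $|\Gamma_j|$ increases with $j$.

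Divide $\N$ computably into consecutive intervals $I_0,I_1,\ldots$, where $I_j$ consists of a \emph{key field} of length $2\kappa_j$, followed by one \emph{$\gamma$-cell} of length $|\Gamma_j|$ for each $\gamma\in\Gamma_j$. The cells will matter only in Section \ref{sec:create}. Let $\ell_j=\min I_j$, so that $\ell_j\geq j$. A string $\rho$ has \emph{height} $j$ if $|\rho|=\ell_j$. It has \emph{level} $j$ if $\ell_j<|\rho|\leq\ell_{j+1}$, that is, if its last bit lies in $I_j$. When $|\rho|\geq\ell_{j+1}$, the \emph{$j$th key} of $\rho$ is its restriction to the key field of $I_j$.

Fix an oracle $B$ for the rest of this section. Let $q$ be a $B$-computable weight, and fix an integer $Q>\|q\|$. We call a string $\rho$ \emph{$q$-deep} if $q(\rho)\leq\m^B(\rho)$. For a key $a$ for $j$, let $R_j(a)$ be the set of strings of level $j+1$ whose $j$th key is $a$. We call $a$ a \emph{$q$-guard} if every string in $R_j(a)$ is $q$-deep. Put
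\[
H_j=\{a:q(R_j(a))>Q2^{-\kappa_j}\}.
\]
The sets $R_j(a)$ are pairwise disjoint, so $|H_j|\leq2^{\kappa_j}$. Let $z_j$ be the leftmost key for $j$ outside $H_j$. Both $H_j$ and $z_j$ are $B$-computable from $j$.

\begin{lem}\label{guard}
For almost all $j$, every key $a$ for $j$ with $a\notin H_j$ and $K^B(a)\leq\kappa_j/2$ is a $q$-guard. In particular, $z_j$ is a $q$-guard for almost all $j$.
\end{lem}
\begin{proof}
Let $u(\rho)=2^{\kappa_j}\m^B(a)q(\rho)$ if $\rho\in R_j(a)$ and $a\notin H_j$, and let $u$ be zero elsewhere. Then $\sum_\rho u(\rho)\leq Q\sum_a\m^B(a)\leq Q$. By the coding theorem, $u\leq c\,\m^B$ for some $c$. For $a$ as in the statement and $\rho\in R_j(a)$, this gives $2^{\kappa_j/2}q(\rho)\leq c\,\m^B(\rho)$. So $\rho$ is $q$-deep once $2^{\kappa_j/2}\geq c$. The last assertion holds because $K^B(z_j)\leq K^B(j)+O(1)$.
\end{proof}

A string $\sigma$ of height $i$ is \emph{$q$-safe} if all its extensions of level $i$ are $q$-deep. If $\sigma\prec\tau$ have heights $i<n$, we write $\sigma\Rightarrow_q\tau$ when every string that is comparable with $\tau$ and has level in $[i,n]$ is $q$-deep. In that case, $\tau$ is $q$-safe, and every $\rho$ with $\sigma\prec\rho\preceq\tau$ is $q$-deep. The relation $\Rightarrow_q$ is transitive.

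\begin{lem}\label{follow}
Suppose that $\sigma\prec\tau$ have heights $i<n$, that $\sigma$ is $q$-safe, and that $i\leq j\leq n$. If the $k$th key of $\tau$ is a $q$-guard whenever $i\leq k<j$, then every string that is comparable with $\tau$ and has level in $[i,j]$ is $q$-deep.
\end{lem}
\begin{proof}
If such a string has level $i$, then it extends $\sigma$. If it has level $k+1$ with $i\leq k<j$, then it has the same $k$th key as $\tau$.
\end{proof}

\begin{defn}
A set $S$ of strings is \emph{$B$-accessible} if, for each $B$-computable weight $q$ and each sufficiently long $q$-safe string $\sigma$, there is $\tau\in S$ with $\sigma\Rightarrow_q\tau$.
\end{defn}

No effectiveness is required of $S$. The next lemma takes care of genericity.

\begin{lem}\label{generic}
Let $W$ be a $B$-c.e.\ set of strings. The set $S_W$ of strings that have an initial segment in $W$ or have no extension in $W$ is $B$-accessible.
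\end{lem}
\begin{proof}
Let $\sigma$ be $q$-safe of height $i$, where $z_k$ is a $q$-guard for all $k\geq i$. For $j>i$, extend $\sigma$ to a string $\sigma_j$ of height $j$ by using the keys $z_i,\ldots,z_{j-1}$ and filling the new cells with zeros. By Lemma \ref{follow}, $\sigma\Rightarrow_q\sigma_j$. We are done if some $\sigma_j$ has no extension in $W$.

Otherwise, we can $B$-computably find strings $\tau_j\succ\sigma_j$, of heights $n_j>j$, that have an initial segment in $W$. Let $L_j$ be the set of all strings with level in $[j,n_j]$. Since $q$ is summable, $q(L_j)\to0$. So there is a $B$-computable sequence $(j_k)$ with $q(L_{j_k})\leq4^{-k}$. The coding theorem, applied to $\sum_k2^kq\one_{L_{j_k}}$, shows that all strings in $L_{j_k}$ are $q$-deep when $k$ is large. For such $k$, we have $\sigma\Rightarrow_q\sigma_{j_k}\Rightarrow_q\tau_{j_k}$.
\end{proof}

\begin{prop}\label{build}
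If $S$ is $B$-accessible, then there is a set $X$ that is fully $B$-deep, is $1$-generic relative to $B$, and has infinitely many initial segments in $S$.
\end{prop}
\begin{proof}
By taking partial sums of a list of all $B$-computable weights, we obtain $B$-computable weights $q_0\leq q_1\leq\cdots$ such that each $B$-computable weight is bounded by some $q_e$. Let $S_0,S_1,\ldots$ be a list that includes $S_W$ for every $B$-c.e.\ set $W$ and includes $S$ infinitely often.

\medskip
\emph{Requirements}:
\begin{itemize}
\item[$D_e$:] Almost all initial segments of $X$ are $q_e$-deep.
\item[$M_e$:] $X$ has an initial segment in $S_e$ of length at least $e$.
\end{itemize}

\medskip
\emph{Construction}: Choose $h_e\geq e$ such that there is a $q_e$-guard for every $j\geq h_e$, and every $q_e$-safe string $\sigma$ of height at least $h_e$ satisfies $\sigma\Rightarrow_{q_e}\tau$ for some $\tau\in S_e$. We define $q_e$-safe strings $\sigma_e$ of height greater than $h_e$. Let $\sigma_0$ be any string of height $h_0+1$ whose last key is a $q_0$-guard. Given $\sigma_e$, choose $\tau_e\in S_e$ with $\sigma_e\Rightarrow_{q_e}\tau_e$. Extend $\tau_e$ properly to a string $\sigma_{e+1}$ of height greater than $h_{e+1}$, so that all new keys are $q_e$-guards and the last is a $q_{e+1}$-guard. This is possible because every $q_{e+1}$-guard is a $q_e$-guard. The last key makes $\sigma_{e+1}$ a $q_{e+1}$-safe string. Let $X=\bigcup_e\sigma_e$.

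\medskip
\emph{Verification}: The string $\tau_e$ satisfies $M_e$. By Lemma \ref{follow}, we have $\sigma_e\Rightarrow_{q_e}\tau_e\Rightarrow_{q_e}\sigma_{e+1}$. As the weights increase, every initial segment of $X$ longer than $\sigma_e$ is $q_e$-deep. So $D_e$ is satisfied, and $X$ is fully $B$-deep by Lemma \ref{weights}(1).
\end{proof}

\section{The Proof of Theorem \ref{create}}\label{sec:create}
We define a computable weight $p$ and show that
\[
S=\{\tau:\m(\tau)\leq p(\tau)\}
\]
is $A$-accessible whenever $A$ is not $K$-trivial. This suffices, since the set given by Proposition \ref{build} with $B=A$ is then shallow by Lemma \ref{weights}(2).

Let $\{\varphi_e\}_{e\in\N}$ list the partial computable functions. A \emph{pattern} is a finite partial function from $\N$ to $\{0,1\}$. Call a program $\pi$ \emph{active} if $\U(\pi)$ is a pair $(e,y)$ and $\varphi_e(\pi)$ is a pattern, and \emph{minimal} if $|\pi|=K(\U(\pi))$. For active $\pi$, let $n(\pi)=\langle\pi,t\rangle$, where $t$ is least such that both computations halt within $t$ steps and the domain of the pattern lies below $t$. Let $F(\pi)$ be the set of strings of height $n(\pi)$ that agree with the pattern. These sets are nonempty and pairwise disjoint. Given a string, we can decide whether it lies in some $F(\pi)$, and if so we can find $\pi$.

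Consider the function sending $x$ to the sum of $\m(F(\pi))$ over all active $\pi$ with $\U(\pi)=x$. It is approximable from below and has sum at most $1$. By the coding theorem, there is an integer $c_0$ such that
\begin{equation}\label{mass}
\m(F(\pi))\leq c_02^{-|\pi|}\quad\text{for every minimal active }\pi.
\end{equation}
Let $p(\tau)=2c_02^{-|\pi|}/|F(\pi)|$ for $\tau\in F(\pi)$, and let $p$ be zero elsewhere. This is a computable weight, and the complement of $S$ is c.e. By \eqref{mass}, at least half of $F(\pi)$ lies in $S$ when $\pi$ is minimal and active.

\begin{defn}
Let $\pi$ be active, let $j<n(\pi)$, and let $1\leq r\leq|\Gamma_j|$. A record $\gamma\in\Gamma_j$ is an \emph{$r$-candidate} of $\pi$ if the $\gamma$-cell is disjoint from the domain of the pattern of $\pi$, and there is $v\in\{0,1\}^r$ such that no string in $F(\pi)\cap S$ has a $\gamma$-cell beginning with $v$.
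\end{defn}

\begin{lem}\label{few}
The $r$-candidates of an active $\pi$ can be enumerated uniformly in $\pi$ and $r$. If $\pi$ is minimal, then there are fewer than $2^r$ of them.
\end{lem}
\begin{proof}
The first assertion holds because $F(\pi)$ is finite and the complement of $S$ is c.e. Suppose that $\pi$ is minimal and has $N$ many $r$-candidates, and fix a witness $v_\gamma$ for each of them. Choose $\tau\in F(\pi)$ uniformly at random. The events that the $\gamma$-cell of $\tau$ begins with $v_\gamma$ are independent, and each has probability $2^{-r}$. None of them occurs if $\tau\in S$. Thus
\[
\tfrac12\leq(1-2^{-r})^N\leq\exp(-N2^{-r}),
\]
which gives $N<2^r$.
\end{proof}

From now on, assume that $S$ is not $A$-accessible. We shall prove that $A$ is $K$-trivial. We use the notation of Section \ref{sec:construction} with $B=A$. By the assumption and Lemma \ref{guard}, there are an $A$-computable weight $q$ and a $q$-safe string $\sigma$, of height $i$, such that $z_j$ is a $q$-guard for all $j\geq i$ and
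\begin{equation}\label{blocked}
\text{no }\tau\in S\text{ satisfies }\sigma\Rightarrow_q\tau.
\end{equation}
Define an $A$-computable sequence of records by
\[
g(j)=(H_0,\ldots,H_j,A\uh(j+1))\in\Gamma_j.
\]
Given keys $a_i,\ldots,a_s$ for $i,\ldots,s$, let $P(a_i,\ldots,a_s)$ be the pattern that prescribes the initial segment $\sigma$ and these keys, and nothing else. If this is the pattern of $\pi$, then $n(\pi)>\ell_s\geq s$.

\begin{lem}\label{criterion}
Suppose that $\pi$ is active with pattern $P(a_i,\ldots,a_s)$, that $i\leq j\leq s$, and that $a_i,\ldots,a_{j-1}$ are $q$-guards. Let $1\leq r\leq|\Gamma_j|$ and $v\in\{0,1\}^r$. If every string with level in $(j,n(\pi)]$ whose $g(j)$-cell begins with $v$ is $q$-deep, then $g(j)$ is an $r$-candidate of $\pi$.
\end{lem}
\begin{proof}
Let $\tau\in F(\pi)$ have a $g(j)$-cell beginning with $v$, and let $\rho$ be comparable with $\tau$. If $\rho$ has level in $[i,j]$, then it is $q$-deep by Lemma \ref{follow}. If it has level in $(j,n(\pi)]$, then it has the same $g(j)$-cell as $\tau$, so it is $q$-deep by hypothesis. Hence $\sigma\Rightarrow_q\tau$, and $\tau\notin S$ by \eqref{blocked}.
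\end{proof}

We apply this lemma twice. In the first application, $r$ grows with $|\pi|$, and we obtain a coarse bound on the complexity of $g$. That bound lets us find guards without the oracle. In the second application, these guards allow us to keep $r$ constant.

\begin{lem}\label{coarse}
$K(g(j))=O(2^j)$.
\end{lem}
\begin{proof}
Choose an index $e$ as follows. If the second coordinate of $\U(\pi)$ is a record $(C_0,\ldots,C_{j-1},\alpha)\in\Gamma_{j-1}$ with $j>i$, then $\varphi_e(\pi)=P(a_i,\ldots,a_j)$. Here $a_k$ is the leftmost key for $k$ outside $C_k$ when $k<j$, and $a_j$ consists of zeros.

Consider any $\pi$ with $\U(\pi)=(e,\gamma)$, where $\gamma\in\Gamma_{j-1}$ and $j>i$, and any $d\geq1$ with $|\pi|+d\leq|\Gamma_j|$. Partition the strings with level in $(j,n(\pi)]$ according to the first $|\pi|+d$ bits of their $g(j)$-cell. Let $L(\pi,d)$ be the first class of least $q$-weight, so that $q(L(\pi,d))\leq Q2^{-|\pi|-d}$. The function
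\[
u=\sum_{\pi,d}2^dd^{-2}\,q\one_{L(\pi,d)}
\]
is $A$-computably approximable from below. Its sum is at most $Q\sum_dd^{-2}$, because the domain of $\U$ is prefix-free. So $u\leq c\,\m^A$ for some $c$. Fix $d$ with $2^dd^{-2}\geq c$. For this $d$, every set $L(\pi,d)$ consists of $q$-deep strings.

Now let $\pi$ be a minimal program for $(e,g(j-1))$. Since $|\pi|=O(\log|\Gamma_j|)$, we have $|\pi|+d\leq|\Gamma_j|$ for all large $j$. The keys $a_i,\ldots,a_{j-1}$ in the pattern of $\pi$ are the guards $z_i,\ldots,z_{j-1}$. By Lemma \ref{criterion}, $g(j)$ is a $(|\pi|+d)$-candidate of $\pi$. By Lemma \ref{few}, we can describe $g(j)$ by $\pi$ followed by exactly $|\pi|+d$ bits, which give its position in the enumeration of the candidates. These descriptions form a prefix-free set. Therefore, for all large $j$,
\[
K(g(j))\leq2|\pi|+O(1)\leq2K(g(j-1))+O(1).
\]
The lemma follows by induction.
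\end{proof}

Fix an integer $c_1$ such that, for every $j$, the record $g(j)$ belongs to
\[
V_j=\{\gamma\in\Gamma_j:K(\gamma)<c_12^j\}.
\]
These sets are uniformly c.e., and $|V_j|<2^{c_12^j}$. Enumerate each $V_j$ one element at a time, and let $V_j[s]$ be the part enumerated by stage $s$.

\begin{lem}\label{approx}
There is a computable array of keys $z_j[s]$, for $j\geq i$ and $s\in\N$, such that $z_j[s]$ is a $q$-guard for $j$ whenever $g(j)\in V_j[s]$.
\end{lem}
\begin{proof}
Let $z_j[s]$ be the leftmost key for $j$ that does not belong to the component $C_j$ of any record in $V_j[s]$. This excludes fewer than $2^{c_12^j+\kappa_j}$ of the $2^{2\kappa_j}$ keys, so $z_j[s]$ exists for all $s$ when $j$ is large. It can be computed from $j$ and $|V_j[s]|$. Hence $K^A(z_j[s])=O(2^j)$, uniformly in $s$, and this is at most $\kappa_j/2$ for large $j$. If $g(j)\in V_j[s]$, then $z_j[s]\notin H_j$. So Lemma \ref{guard} gives the conclusion for almost all $j$. For the finitely many remaining $j\geq i$, we instead put $z_j[s]=z_j$.
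\end{proof}

\begin{lem}
$A$ is $K$-trivial.
\end{lem}
\begin{proof}
We build a $K$-trivial set $E$ that computes $A$. When the second coordinate of $\U(\pi)$ is a number $y$, let $s(\pi)$ be the maximum of $i$, $y$, and the running time of $\U(\pi)$. Choose a new index $e$ such that, for these $\pi$,
\[
\varphi_e(\pi)=P(z_i[s],\ldots,z_s[s]),\quad\text{where }s=s(\pi).
\]
Every program with an output of the form $(e,y)$ is then active. Given $s$, we can compute the finite set of such programs with $s(\pi)\leq s$. So there is an increasing computable function $f$, with $f(s)>s$, such that $n(\pi)\leq f(s(\pi))$ for all such programs.

Let $b_0=i$, and let $b_{k+1}$ be the least $s\geq f(b_k)$ such that $g(j)\in V_j[s]$ for all $j\leq b_k$. This sequence is $A$-computable and strictly increasing. Put
\[
E=\{2b_{k+1}+A(k):k\in\N\}.
\]
The parities of the successive elements of $E$ give $A$, so $A\leq_TE$. The record $g(b_k)$ contains $g(j)$ for every $j\leq b_k$, and $b_k\geq k$. Hence a single algorithm, without oracle, recovers
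\begin{equation}\label{recover}
b_0,\ldots,b_{k+1}\quad\text{and}\quad A\uh(k+1)
\end{equation}
from $g(b_k)$.

For $1\leq r\leq|\Gamma_{b_k}|$, partition the strings with level in $(b_k,b_{k+3}]$ according to the first $r$ bits of their $g(b_k)$-cell. Let $L_{k,r}$ be the first class of least $q$-weight. Each level belongs to at most three of the intervals $(b_k,b_{k+3}]$, so
\[
\sum_kq(L_{k,r})\leq3Q2^{-r}\quad\text{for each }r.
\]
Thus the coding theorem relative to $A$ applies to $\sum_{k,r}2^rr^{-2}q\one_{L_{k,r}}$. As in Lemma \ref{coarse}, we can fix one $r$ for which every $L_{k,r}$ consists of $q$-deep strings.

Now let $y$ be large, let $\pi$ be a minimal program for $(e,y)$, and let $s=s(\pi)\geq y$. Choose $k$ with $b_{k+1}\leq s<b_{k+2}$. Since $y$ is large, $r\leq|\Gamma_{b_k}|$. By Lemma \ref{approx} and the definition of $b_{k+1}$, the keys $z_j[s]$ with $i\leq j<b_k$ are $q$-guards. Moreover,
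\[
n(\pi)\leq f(b_{k+2})\leq b_{k+3}.
\]
By Lemma \ref{criterion} with $j=b_k$, the record $g(b_k)$ is an $r$-candidate of $\pi$. By Lemma \ref{few}, from $\pi$ and $r$ further bits we can compute $y$ and $g(b_k)$, and hence the data in \eqref{recover}. These give all elements of $E$ below $2b_{k+2}$, and $y<b_{k+2}$. Therefore,
\[
K(E\uh y)\leq|\pi|+r+O(1)\leq K(y)+O(1).
\]
So $E$ is $K$-trivial. Since $A\leq_TE$, the set $A$ is $K$-trivial as well.
\end{proof}

This completes the proof of Theorem \ref{create}.

\section{The Proof of Theorem \ref{destroy}}
Let $A$ be $K$-trivial and not computable. In this section, we use the notation of Section \ref{sec:construction} with $B=\emptyset$. We build a Turing functional that computes a weight $p^Y$ with $\|p^Y\|\leq9$ from every oracle $Y$, in such a way that
\[
S^A=\{\tau:\m(\tau)\leq p^A(\tau)\}
\]
is $\emptyset$-accessible. Proposition \ref{build} then gives a deep $1$-generic set with infinitely many initial segments in $S^A$. Since $\m^A=O(\m)$, this set is not $A$-deep by Lemma \ref{weights}(2).

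Let $h$ be a computable Solovay function, and let $w$ be a positive rational multiple of $2^{-h}$ with $\sum_xw(x)\leq1$. There is a constant $c_2$ such that $\m(x)\leq c_2w(x)$ for infinitely many $x\in\N$.

\begin{lem}\label{tree}
If $T$ is a computable binary tree and $\sum_{\alpha\in T}w(|\alpha|)<\infty$, then every infinite path of $T$ is computable.
\end{lem}
\begin{proof}
Let $N(x)$ be the number of strings of length $x$ in $T$. By the coding theorem, $N(x)w(x)\leq c\,\m(x)$ for some $c$ and all $x$. So $N(x)\leq cc_2$ infinitely often, and $T$ has only finitely many infinite paths. Each of them is isolated, hence computable.
\end{proof}

Effectively list all tuples $(\sigma,q,z,d)$, where $\sigma$ is a string of some height $i$, the function $q$ is partial computable from strings to nonnegative rationals, $z$ is a partial computable function whose value at $j$ is a key for $j$, and $d$ is a positive integer.

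Given such a tuple and $j\geq i$, let $\sigma_j$ be the following extension of $\sigma$ of height $j+1$. Its $k$th key is $z(k)$ for $i\leq k<j$, its $j$th key is $z(j)$ with the first bit changed, and its new cells are filled with zeros. The strings $\sigma_j$, where defined, are pairwise incomparable. If $\tau\succeq\sigma_j$ has height $n$, let $R(\tau)$ be the finite set of strings that are comparable with $\tau$ and have level in $(j,n]$. All of them extend $\sigma_j$.

The strategy for this tuple will give positive $p^Y$-weight to certain strings $\tau$, which we call its \emph{trials}. Once $q$ has converged on all of $R(\tau)$, the trial $\tau$ is \emph{cheap} if
\[
d\cdot q(R(\tau))<p^Y(\tau),
\]
and \emph{expensive} otherwise. For a cheap trial, we shall be able to compress all of $R(\tau)$. So we want to meet the following

\medskip
\emph{Requirements}:
\begin{itemize}
\item[$N_e$:] If the $e$th tuple is $(\sigma,q,z,d)$, where $q$ is a weight and $z$ is total, then strategy $e$ with oracle $A$ makes a cheap trial that belongs to $S^A$.
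\end{itemize}

\medskip
\emph{Strategies}: Strategy $e$ with oracle $Y$ keeps a length $x$, a counter $k$, and a finite list $\Lambda$ of trials. Initially, $x=k=0$ and $\Lambda$ is empty.
\begin{enumerate}
\item Let $j=i+\langle Y\uh x,k\rangle$ and compute $\sigma_j$. Let $t$ be the number of computation steps that the strategy has used so far, where we idle if necessary so that $t>j$. Extend $\sigma_j$ by zeros to a string $\tau$ of height $\langle e,t\rangle$. Make $\tau$ a trial by declaring $p^Y(\tau)=2^{-e}w(x)$.
\item Compute $q(R(\tau))$. If $\tau$ is expensive, increase $x$ by $1$, set $k=0$, and return to step 1.
\item If $\tau$ is cheap, increase $k$ by $1$ and add $\tau$ to $\Lambda$. If $p^Y(\Lambda)<2^{-e}$, return to step 1.
\item Otherwise, wait until the approximation to $\m$ shows that $\m(\rho)>p^Y(\rho)$ for every $\rho\in\Lambda$. Then empty $\Lambda$ and return to step 1.
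\end{enumerate}

\medskip
\emph{Construction}: Run all strategies independently, and let $p^Y(\tau)=0$ if $\tau$ is never made a trial. For a fixed oracle, different trials have different heights, so the declarations do not conflict.

\medskip
\emph{Verification}: We first check that the functional is as promised.

\begin{lem}\label{bounded}
For every $Y$, the function $p^Y$ is computable from $Y$, uniformly in $Y$, and $\|p^Y\|\leq9$.
\end{lem}
\begin{proof}
A string $\tau$ can be a trial only if it has height $\langle e,t\rangle$ for some $e$ and $t$. In that case, running strategy $e$ for $t$ steps determines $p^Y(\tau)$.

Fix $e$. At most one expensive trial is made for each value of $x$, so the expensive trials have total weight at most $2^{-e}$. At most one trial is never classified, and it has weight at most $2^{-e}$. At all times $p^Y(\Lambda)<2\cdot2^{-e}$, so the cheap trials that are never removed from $\Lambda$ have total weight at most $2\cdot2^{-e}$. Each remaining trial $\tau$ is removed in step 4, and therefore satisfies $p^Y(\tau)<\m(\tau)$. Summing over all strategies, we obtain
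\[
\|p^Y\|\leq\sum_e4\cdot2^{-e}+\sum_\tau\m(\tau)\leq9.\qedhere
\]
\end{proof}

\begin{lem}\label{met}
Every requirement $N_e$ is satisfied.
\end{lem}
\begin{proof}
Suppose that $N_e$ fails. Then $q$ is a weight and $z$ is total, so steps 1--3 terminate on every oracle. Notice also that, on any oracle, a sequence of $\lceil1/w(x)\rceil$ cheap trials with the same value of $x$ forces a visit to step 4.

Consider the run with oracle $A$. Every cheap trial $\tau$ satisfies $\m(\tau)>p^A(\tau)$, so every wait in step 4 ends. The lists emptied in this way are pairwise disjoint, and each has $\m$-weight greater than $2^{-e}$. Hence step 4 is visited only finitely often, and $x$ tends to infinity. Choose $x_0$ such that step 4 is never visited with $x\geq x_0$.

As long as $x\leq|\alpha|$, the run with oracle $Y\succ\alpha$ depends only on $\alpha$. Let $T$ consist of the initial segments of $A\uh x_0$, together with all longer strings $\alpha\succ A\uh x_0$ such that the run on $\alpha$ reaches $x=|\alpha|+1$ without visiting step 4 with $x\geq x_0$. Then $T$ is a tree, and $A$ is a path of $T$.

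The tree $T$ is computable. Indeed, the run on $\alpha\succ A\uh x_0$ agrees with the run on $A$ until $x$ becomes $x_0$. After that, within finitely many trials, it either visits step 4 or reaches $x=|\alpha|+1$. We simulate it until one of these events occurs.

For $\alpha\in T$ with $|\alpha|>x_0$, let $\tau_\alpha$ be the expensive trial made with $x=|\alpha|$ in the run on $\alpha$. Every string in $R(\tau_\alpha)$ extends $\sigma_{i+\langle\alpha,k\rangle}$ for some $k$. So the sets $R(\tau_\alpha)$ are pairwise disjoint, and
\[
\sum_{\alpha\in T,\ |\alpha|>x_0}2^{-e}w(|\alpha|)\leq\sum_{\alpha\in T,\ |\alpha|>x_0}d\cdot q(R(\tau_\alpha))\leq d\|q\|<\infty.
\]
By Lemma \ref{tree}, $A$ is computable, which is a contradiction.
\end{proof}

\begin{lem}
$S^A$ is $\emptyset$-accessible.
\end{lem}
\begin{proof}
Let $u$ be the sum of the functions $d\cdot q\one_{R(\tau)}$ over all cheap trials $\tau$ made with oracle $A$. Here $d$, $q$, and $R(\tau)$ are those of the strategy that makes the trial. Then $u$ is $A$-computably approximable from below, and its sum is at most $\|p^A\|\leq9$. By the coding theorem, $u=O(\m^A)$. Since $A$ is $K$-trivial, there is a positive integer $d_0$ such that $u\leq d_0\m$. This constant is the same for all strategies.

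Now let $q$ be a computable weight. Let $\sigma$ be $q$-safe of height $i$, where $i$ is so large that $z_j$ is a $q$-guard for all $j\geq i$. Apply Lemma \ref{met} to the tuple $(\sigma,q,z,d_0)$ with $z(j)=z_j$. We obtain a cheap trial $\tau\in S^A$, say of height $n$ and extending $\sigma_j$. By Lemma \ref{follow}, the strings comparable with $\tau$ that have level in $[i,j]$ are $q$-deep. Those with level in $(j,n]$ are the members of $R(\tau)$, and each such $\rho$ satisfies
\[
d_0\,q(\rho)\leq u(\rho)\leq d_0\,\m(\rho).
\]
So they are $q$-deep as well, and $\sigma\Rightarrow_q\tau$.
\end{proof}

This completes the proof of Theorem \ref{destroy}, and hence of Theorem \ref{main}.

\end{document}
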